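\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\per}{per}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Minimum-length motions for two convex centrally-symmetric robots:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of translating two convex centrally-symmetric robots
between given positions in the empty plane, without collision and with the
least total path length. Kirkpatrick and Liu showed, by an extensive case
analysis, that some optimal motion has at most six pieces, each a straight
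segment or a part of the boundary of the Minkowski sum of the robots. We give a
short proof that reads the motion off the boundary of a single convex set.
The proof also yields the formula for the optimal length, and both the
decoupled and the orientation-monotone form of the motion.
\end{abstract}

\section{Introduction}

Two robots in the plane must be translated from given initial positions to
given goal positions without ever overlapping. How should they move if the sum
of the lengths of their paths is to be as small as possible? Abrahamsen and
Halperin~\cite{AH} survey this question and its relatives.

Among polygonal obstacles, Agarwal et al.~\cite{AHSS} gave an approximation
scheme for two squares. Exact algorithms are known when length is measured in
the $L_1$ metric, for two squares in a rectilinear environment~\cite{ABHSS} and
for a fixed number of squares in a convex one~\cite{BGKRW}.

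For Euclidean length the question is delicate even without obstacles. Its
ancestor is Ulam's problem of moving a rod so that its endpoints travel the
least total distance. Gurevich~\cite{Gur} solved that problem, and Icking et
al.~\cite{IRWY} found a geometric solution using Cauchy's perimeter formula;
see~\cite{GN} for recent work. Kirkpatrick and Liu~\cite{KL16} carried this
method over to two discs, and Esteban et al.~\cite{EHRSS} to two squares.
Kirkpatrick and Liu~\cite{KL25} then settled the problem for any two convex
centrally-symmetric (CCS) robots.

The proof in~\cite{KL25}, the only one we know of, distinguishes nine cases,
several with subcases, according to the position of one goal among various
tangent lines. In each case a parking place is proposed for one robot, and the
resulting motion is compared with Cauchy's bound direction by direction. In
some cases the motion does not attain the bound, and further constructions
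show that the robots do better by passing each other on the other side.

\subsection{Our contributions}

We give a short, self-contained proof of their theorem.

\begin{thm}[Kirkpatrick and Liu~\cite{KL25}]\label{thm:main}
Between any two viable configurations of CCS robots $\bA$ and $\bB$ there is a
collision-free coordinated motion of minimum length whose two paths together
consist of at most six pieces. Each piece is a straight segment or a translate
of a contiguous part of the boundary of $\bA+\bB$.
\end{thm}

Several ingredients come from earlier work. The lower bound is essentially
that of~\cite{IRWY,KL16,KL25}. Motions in three moves, and the use of a
half-turn to compare the two ways of passing, appear in~\cite{KL25}. So does a
variant of the convex hulls $H^\pm$ defined below: as a by-product of their
case analysis, Kirkpatrick and Liu observe that the difference of their two
motions usually follows the boundary of such a hull~\cite[Section~8]{KL25}.

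We turn that observation into the construction. The boundary of the hull has
the right length automatically, so no comparison by directions is needed. Two
new steps make this work. First, one lemma shows that the better side on which
to pass always has a simple shape, so the unattainable cases never arise.
Second, the parking place is obtained from a chord of the hull with a
prescribed vector. Only two cases remain.

Section~\ref{sec:background} fixes terminology. Section~\ref{sec:approach}
reduces the problem to finding one path and proves the lower bound.
Section~\ref{sec:standard} chooses the side and derives the theorem from a
lemma that is proved in Section~\ref{sec:proof}. Section~\ref{sec:further},
which is not needed for Theorem~\ref{thm:main}, recovers the coupled motions
of~\cite{KL25}.

\section{Background}\label{sec:background}

\begin{defn}
A \emph{CCS robot} is a non-empty bounded open convex subset of the plane that
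is symmetric about the origin. A \emph{configuration} of robots $\bA,\bB$ is a
pair of positions $(A,B)$. It is \emph{viable} if $A+\bA$ and $B+\bB$ are
disjoint.
\end{defn}

\begin{obs}
The set $K=\bA+\bB=\bB-\bA$ is bounded, open and convex, and $K=-K$. A
configuration $(A,B)$ is viable exactly when $A-B\notin K$.
\end{obs}

We fix viable initial and goal configurations $(A_0,B_0)$ and $(A_1,B_1)$.

\begin{defn}
A \emph{co-motion} $m$ is a pair of rectifiable paths
$\xi_\bA,\xi_\bB\colon[0,1]\to\mathbb R^2$, from $A_0$ to $A_1$ and from $B_0$
to $B_1$. Its length is $\ell(m)=\ell(\xi_\bA)+\ell(\xi_\bB)$. It is
\emph{collision-free} if its \emph{relative path} $\xi_\bA-\xi_\bB$ avoids $K$,
and \emph{optimal} if it is a shortest collision-free co-motion. It has
\emph{standard form} if one robot moves alone, then the other, and then the
first again; any of these moves may be empty.
\end{defn}

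A \emph{piece} is a straight segment or a translate of an arc of $\partial K$.
Since $K=-K$, the negative of a piece is a piece. Put
\[
P=A_0-B_0,\qquad Q=A_1-B_1,\qquad R=A_1-B_0,\qquad S=A_0-B_1 .
\]
Every relative path runs from $P$ to $Q$. Since $P+Q=R+S$, the set
$\Pi=\conv\{P,Q,R,S\}$ is a parallelogram, possibly degenerate, with diagonals
$PQ$ and $RS$. We always call these four points its \emph{vertices}. Any two
adjacent sides of $\Pi$ have total length
\[
D=|A_0A_1|+|B_0B_1| .
\]

We use the following classical facts. The perimeter of a segment is counted as
twice its length.

\begin{lem}[Cauchy's formula; see \cite{Egg,IRWY}]\label{lem:cauchy}
A compact convex set $C$ in the plane has perimeter
$\per C=\int_0^{2\pi}r_C(\theta)\,d\theta$, where
$r_C(\theta)=\sup_{(x,y)\in C}(x\cos\theta+y\sin\theta)$. In particular,
perimeter is strictly monotone under inclusion, and
$\per(C-C')=\per C+\per C'$, where $C-C'=\{c-c':c\in C,\ c'\in C'\}$. Moreover,
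a closed curve is at least as long as the perimeter of its convex hull.
\end{lem}

\section{The general approach}\label{sec:approach}

When only one robot moves at a time, a co-motion is exactly as long as its
relative path. We therefore look for a single path that can be shared out
between the robots.

\begin{defn}
A \emph{marked path} is a rectifiable path from $P$ to $Q$ that avoids $K$,
together with two points $X,Y$ on it, in this order, such that $Y-X$ equals
$R-P$ or $S-P$. Its pieces are counted after cutting it at $X$ and $Y$.
\end{defn}

\begin{obs}\label{obs:marked}
Every marked path $\rho$ is the relative path of a collision-free co-motion in
standard form with the same length and the same number of pieces.
\end{obs}

\begin{proof}
Suppose that $Y-X=S-P=B_0-B_1$. While $\rho$ runs from $P$ to $X$, let $\bA$
follow $B_0+\rho$; it stops at $B_0+X=B_1+Y$. While $\rho$ runs from $X$ to
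$Y$, let $\bB$ follow $B_0+X-\rho$; it stops at $B_1$. Finally let $\bA$ follow
$B_1+\rho$ to $B_1+Q=A_1$. If instead $Y-X=R-P=A_1-A_0$, let $\bB$, $\bA$,
$\bB$ in turn follow $A_0-\rho$, $A_0-X+\rho$ and $A_1-\rho$.
\end{proof}

Suppose now that the segment $PQ$ meets $K$, and let $L$ be the line through
$P$ and $Q$. By convexity, $K\cap L$ lies strictly between $P$ and $Q$. Let
$K^+$ and $K^-$ be the parts of $K$ in the two open half-planes bounded by $L$.
Both are non-empty, as $K$ is open. Define
\[
H^\pm=\conv\bigl(\Pi\cup\overline{K^\pm}\bigr).
\]

\begin{lem}\label{lem:lower}
If the segment $PQ$ meets $K$, then every collision-free co-motion $m$ has
$\ell(m)\ge\min(\per H^+,\per H^-)-D$.
\end{lem}

\begin{proof}
Let $C_\bA$ and $C_\bB$ be the convex hulls of the two paths, and let
$C=C_\bA-C_\bB$. Closing each path with a segment and applying
Lemma~\ref{lem:cauchy} gives
\begin{equation}\label{eq:lower}
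\ell(m)+D\ \ge\ \per C_\bA+\per C_\bB\ =\ \per C .
\end{equation}
The compact convex set $C$ contains $\Pi$ and the relative path. It suffices to
show that it also contains $K^+$ or $K^-$. If not, take $p\in K^+\setminus C$
and $q\in K^-\setminus C$. The segment $pq$ lies in $K$, so it crosses $L$
strictly between $P$ and $Q$, at a point of $C$. Hence $C$ meets the line $pq$
only between $p$ and $q$, and thus only inside $K$. But this line separates $P$
from $Q$, so the relative path meets it at a point of $C\setminus K$, a
contradiction.
\end{proof}

\section{Optimal co-motions in standard form}\label{sec:standard}

\subsection{Straight-line co-motions}\label{sec:straight}

Suppose that the segment $PQ$ misses $K$. Every segment joining the polygonal
path $PRQ$ to the polygonal path $PSQ$ meets $PQ$, so the convex set $K$ misses
one of these two paths. Marking that path at $P$ and at its middle vertex gives
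a co-motion with at most two straight pieces. Its length is $D$, which is
plainly optimal. From now on we assume that $PQ$ meets $K$.

\subsection{A normal form}

The next lemma is the one essential use of central symmetry. It says that, on
the side with the smaller hull, $K$ stays within a half-strip erected on $PQ$.

\begin{lem}\label{lem:side}
We can label the sides of $L$, and choose a vector $w$ pointing to the $+$
side, so that $\per H^+\le\per H^-$ and
\begin{equation}\label{eq:strip}
K^+\subseteq\{z_0+tw:\ z_0\text{ strictly between $P$ and $Q$},\ t>0\}.
\end{equation}
\end{lem}

\begin{proof}
For \eqref{eq:strip} it is enough that the rays from $P$ and $Q$ in direction
$w$ miss $K$. Indeed, a segment from a point of $K\cap L$ to a point of $K^+$
outside the half-strip would meet one of these rays.

Suppose first that the segment from $P$ to $-Q$ misses $K$. Separating it from
$K$ gives a linear function $f$ with $f<1$ on $K$, $f(P)\ge1$ and $f(Q)\le-1$.
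As $K=-K$, we have $|f|<1$ on $K$. So the level lines of $f$ through $P$ and
$Q$ are distinct and miss $K$. Give the label $+$ to a side whose hull has the
smaller perimeter, and take $w$ along these lines.

Otherwise put $w=P+Q$. Then $K$ contains $P-sw$ for some $0<s<1$, and hence
also its negative $Q-(1-s)w$. Since $P,Q\notin K$, the rays from $P$ and $Q$ in
direction $w$ miss $K$. In particular neither ray covers the segment $PQ$, so
$w$ is not parallel to $L$. Give the label $+$ to the side to which $w$ points;
then \eqref{eq:strip} holds.

It remains to compare the perimeters in this case. The half-turn
$\sigma(z)=w-z$ about the midpoint of $PQ$ preserves $\Pi$. Let
$z=z_0+tw\in K^+$ be as in \eqref{eq:strip}. Then $\sigma(z)=\sigma(z_0)-tw$
lies between the points
\[
\sigma(z_0)\in PQ\qquad\text{and}\qquad \sigma(z_0)-(t+1)w=-z\in K^- .
\]
Thus $\sigma(H^+)\subseteq H^-$, and so $\per H^+\le\per H^-$.
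\end{proof}

\subsection{Attaining the lower bound}

\begin{lem}\label{lem:path}
If \eqref{eq:strip} holds, then there is a marked path of length $\per H^+-D$
with at most six pieces.
\end{lem}

With the side chosen by Lemma~\ref{lem:side}, Observation~\ref{obs:marked}
turns this path into a co-motion that attains the bound of
Lemma~\ref{lem:lower}. Together with Section~\ref{sec:straight}, this proves
Theorem~\ref{thm:main} in the following sharper form.

\begin{thm}\label{thm:precise}
There is an optimal co-motion in standard form with at most six pieces. Its
length is $D$ if the segment $PQ$ misses $K$, and otherwise it is
\[
\min(\per H^+,\per H^-)-D
=\min_{\pm}\int_0^{2\pi}\max\bigl(r_\Pi(\theta),r_{K^\pm}(\theta)\bigr)\,d\theta-D .
\]
\end{thm}

By optimality, each of the three moves is a shortest path around the resting
robot. Also, when $PQ$ meets $K$, every optimal co-motion gives equality in
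\eqref{eq:lower}, and its set $C_\bA-C_\bB$ is a hull $H^\pm$ of least
perimeter.

\section{The proof of Lemma~\ref{lem:path}}\label{sec:proof}

Write $H=H^+$ and $F=\overline{K^+}$. Every extreme point of $H$ is a vertex of
$\Pi$ or a point of $F$. Choose affine coordinates $(x,y)$ in which $P=(1,0)$,
$Q=(-1,0)$ and $w$ points straight up; lengths are still measured in the
original metric. In these coordinates $S=-R$, and
\begin{equation}\label{eq:normal}
\text{every point of $K$ with $y\ge0$ has $|x|<1$.}
\end{equation}
Since $K^+$ is an open subset of $H$, no point of $\partial H$ above the
$x$-axis lies in $K$.

\begin{obs}\label{obs:three}
An arc of $\partial H$ that avoids $K$, and contains no vertex of $\Pi$ except
possibly at its ends, consists of at most three pieces.
\end{obs}

\begin{proof}
All extreme points of $H$ in the interior of the arc lie in $F$. So the arc is
straight if it misses $F$, and otherwise it is straight before its first point
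in $F$ and after its last. Each point in between lies in $F$ or on a segment
with both ends in $F$. As $F$ is convex, this middle part lies in
$F\setminus K\subseteq\partial K$.
\end{proof}

The two cases below are shown in Figure~\ref{fig:cases}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,font=\small]
\begin{scope}
\fill[black!12] (0,0) circle (1);
\node at (0,-0.78) {$K$};
\draw[dotted] (-2,0)--(2,0) (-2,0)--(-2,1.7) (2,0)--(2,1.7);
\draw (2,0)--(0.3,0.35)--(-2,0)--(-0.3,-0.35)--cycle;
\draw[very thick,blue] (2,0)--(0.5,0.866) arc (60:120:1)--(-2,0);
\fill (2,0) circle (1.3pt) node[below] {$P$};
\fill (-2,0) circle (1.3pt) node[below] {$Q$};
\fill (0.3,0.35) circle (1.3pt) node[above] {$U$};
\fill (-0.3,-0.35) circle (1.3pt) node[below left] {$V$};
\fill (1.153,0.489) circle (1.5pt) node[above right] {$X$};
\fill (-0.547,0.839) circle (1.5pt) node[above left] {$Y$};
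\end{scope}
\begin{scope}[xshift=6.8cm]
\fill[black!12] (0,0.5) circle (1);
\node at (0,0.75) {$K$};
\draw[dotted] (-1.4,0)--(1.4,0) (-1.4,0)--(-1.4,1.7) (1.4,0)--(1.4,1.7);
\draw (1.4,0)--(3.4,-0.4)--(-1.4,0)--(-3.4,0.4)--cycle;
\draw[dashed] (3.4,-0.4)--(2.262,0.293) (-3.4,0.4)--(-2.538,0.693);
\draw[very thick,blue] (1.4,0)--(2.262,0.293)--(0.520,1.354)
  arc (58.65:108.78:1)--(-2.538,0.693)--(-1.4,0);
\fill (1.4,0) circle (1.3pt) node[above left] {$P$};
\fill (-1.4,0) circle (1.3pt) node[below] {$Q$};
\fill (3.4,-0.4) circle (1.3pt) node[right] {$R$};
\fill (-3.4,0.4) circle (1.3pt) node[left] {$S$};
\fill (1.4,0.818) circle (1.3pt) node[above right] {$P'$};
\fill (-1.4,1.080) circle (1.3pt) node[above left] {$Q'$};
\fill (2.262,0.293) circle (1.5pt) node[above right] {$X$};
\fill (-2.538,0.693) circle (1.5pt) node[above] {$Y$};
\fill (0.520,1.354) circle (1.3pt) node[above right] {$k$};
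\end{scope}
\end{tikzpicture}
\caption{The marked path (bold) when $R$ and $S$ lie in the strip (left) and
outside it (right).}\label{fig:cases}
\end{figure}

\subsection{$R$ and $S$ lie in the strip $|x|\le1$}\label{sec:inside}

Write $\{R,S\}=\{U,V\}$, with $U$ on or above the axis. The union of the
triangle $PVQ$ and the half-strip $[-1,1]\times[0,\infty)$ is convex, and so it
contains $H$. Hence $\partial H$ consists of the path $PVQ$, of length $D$, and
a path $\gamma\colon[0,1]\to\partial H$ from $P$ to $Q$ that lies above the
axis except at its ends. Thus $\gamma$ avoids $K$ and has length $\per H-D$. We
need only mark it.

If $U$ lies on $\gamma$, take $X=P$ and $Y=U$. By Observation~\ref{obs:three}
there are at most three pieces on either side of $U$, and so at most six in
all.

If not, then $\gamma$ has at most three pieces, and $U$ lies inside the simple
closed curve $\gamma\cup(-\gamma)$. Consider the continuous map
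\[
\varphi(s,t)=P+\gamma(t)-\gamma(s)\qquad\text{on the triangle } 0\le s\le t\le1 .
\]
On the three sides of the triangle it equals $\gamma(t)$, $-\gamma(s)$ and the
constant $P$. So the image of the boundary winds once around $U$, and therefore
$\varphi(s,t)=U$ for some $s\le t$. The points $X=\gamma(s)$ and $Y=\gamma(t)$
satisfy $Y-X=U-P$, and cutting at them leaves at most five pieces.

\subsection{$R$ and $S$ lie outside the strip}\label{sec:outside}

The definition of a marked path treats $R$ and $S$ alike, so we may assume that
$R$ lies to the right of the strip and $S$ to the left. They are then the
rightmost and leftmost points of $H$. Every point of $H$ lies in $\Pi$ or
directly above it, so the lower boundary of $H$ is that of $\Pi$ and has length
$D$. Hence the upper boundary $\gamma$ has the required length $\per H-D$, but
it runs from $R$ to $S$. We correct its endpoints by exchanging a segment at
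one end with a segment at the other.

Let $P'$ and $Q'$ be the points of $\gamma$ with $x=1$ and $x=-1$. They lie on
or above the axis. They do not both lie on it, because one of $R,S$ has
$y\ge0$, and a segment from that point to $K^+$ passes strictly above $P$ or
$Q$. The only extreme points of $H$ outside the strip are $R$ and $S$, so
$\gamma$ begins with the segment $RP'$ and ends with the segment $Q'S$.

Let $v=S-P=Q-R$. The translate of the segment $SQ'$ by $-v$ runs from $P$ to a
point at or directly above $R$. It therefore meets the segment $P'R$ in a
single point $X$, and $Y=X+v$ lies on $SQ'$. Note that
\begin{equation}\label{eq:degenerate}
X=P\ \text{ if } P'=P,\qquad\qquad Y=Q\ \text{ if } Q'=Q .
\end{equation}
Let $\rho$ go straight from $P$ to $X$, along $\gamma$ to $Y$, and straight to
$Q$. Since $Y-X=v$, we have $|PX|=|SY|$ and $|YQ|=|XR|$, and so
$\ell(\rho)=\ell(\gamma)$.

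We check that $\rho$ avoids $K$. Strictly between $P'$ and $Q'$ it runs along
$\partial H$ above the axis, and so misses $K$. By the left--right symmetry of
the construction it remains to consider the part $PXP'$. If $P'=P$, this part
is the single point $P$, by \eqref{eq:degenerate}. So let $P'$ lie above the
axis, and suppose that the triangle $PRP'$, which contains this part, contains
a point $z\in K$. By \eqref{eq:normal}, $z$ lies below the axis, and hence so
does $R$. The edge of $H$ from $R$ through $P'$ then ends at an extreme point
$k$ above the axis. The segment $RS$ passes below $P$, so $k\ne S$ and thus
$k\in F$. The segment $zk$ therefore crosses the axis at a point of $K$ in the
triangle $PRk$. But this triangle meets the axis in a segment from $P$ to a
point of $RP'$, on which $x\ge1$. This contradicts \eqref{eq:normal}.

So $\rho$ is a marked path, with marks $X$ and $Y$. By \eqref{eq:degenerate},
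no vertex of $\Pi$ lies on $\gamma$ strictly between $X$ and $Y$.
Observation~\ref{obs:three} now shows that $\rho$ has at most five pieces. This
completes the proof of Lemma~\ref{lem:path}.\qed

\section{Further constrained optimal co-motions}\label{sec:further}

Following~\cite{KL25}, the \emph{orientation} of a viable configuration $(A,B)$
is the direction of the outer normal of $K$ that passes through $A-B$. At a
corner of $K$ the normals are taken in turn. The robots are \emph{in contact}
when $A-B\in\partial K$.

\begin{cor}
The two paths of Theorem~\ref{thm:precise} can be traversed so that the
orientation changes monotonically and the times of contact form an interval.
\end{cor}

\begin{proof}
If $PQ$ misses $K$, move both robots at constant speed, so that the relative
path is the segment $PQ$. Otherwise let $T=\conv(\{P,Q\}\cup F)$, and let
$\tau$ be the path from $P$ to $Q$ along $\partial T$ above the axis. It
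consists of a tangent segment, an arc of $\partial K$ and another tangent
segment, any of which may be a point. We make $\tau$ the relative path.

In Section~\ref{sec:inside} the marked path equals $\tau$ unless $U\notin T$,
in which case it leaves $\tau$ along the two tangents from $U$. In
Section~\ref{sec:outside}, if $P'\ne P$, the edge of $H$ from $R$ through $P'$
ends at a point $k$ of $\tau$, and the marked path replaces the part of $\tau$
from $P$ to $k$ by $PXk$. The same applies at $Q$, and elsewhere the two paths
agree. Each such detour consists of two segments $EZ$ and $ZE'$ that meet at a
mark, and so are traced by different robots. The bypassed part of $\tau$ is a
convex arc in the triangle $EZE'$. If its points are written as
$E+\lambda(Z-E)+\mu(E'-Z)$, then $\lambda$ and $\mu$ both increase from $0$ to
$1$. We let the robots traverse their two segments simultaneously, with
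parameters $\lambda$ and $\mu$.

Both $PQ$ and $\tau$, in their respective cases, meet $\partial K$ in a
connected set. Outside $\overline K$ the orientation is the unit gradient of
the distance to $K$, which is a convex function. Along a segment it therefore
turns monotonically towards the direction of travel. On a tangent segment this
is the same sense in which it turns along $\partial K$.
\end{proof}

\section{Conclusions}

An optimal co-motion of two CCS robots can be read off the convex hull of a
parallelogram and one part of the Minkowski sum. The perimeter of this hull
gives the length, its boundary gives the pieces, and one of its chords tells
the robots when to take turns.

Apart from the remark that the negative of a piece is a piece, central
symmetry is needed only in Lemma~\ref{lem:side}. For arbitrary convex robots,
with $K=\bB-\bA$, the same construction is therefore optimal whenever a side
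with the smaller hull satisfies \eqref{eq:strip}. Our argument does not cover
the remaining configurations of such robots, or robots in three dimensions.

\end{document}
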